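\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{\bf Removable spanning trees in highly connected graphs without large induced stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Kriesell asked how much connectivity forces a graph $G$ to have a spanning tree $T$ for which $G-E(T)$ is $k$-connected. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi proved that $O(k^2)$ is enough. We determine the answer asymptotically for graphs without large induced stars: if $G$ has no induced $K_{1,r}$, then connectivity $k+O(r^2\sqrt k)$ suffices, whatever the order and the maximum degree of $G$. For intersection graphs of sets of size at most $r$ we obtain $k+O(r^3)$. The case $r=2$ of the latter result contains the corresponding theorem for edge-connectivity. The problem for arbitrary graphs remains open.
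\end{abstract}

\section{Introduction}

Graphs in this paper are finite, undirected and simple, except that contraction may create parallel edges. We write $\delta(G)$ for the minimum degree of $G$. When $k$ is given, a subgraph $T$ of $G$ is called {\it removable} if $G-E(T)$ is $k$-connected.

Removable trees of a fixed order are now well understood. Clay and Jord\'an \cite{CJ} proved the conjecture of Hasunuma \cite{Has} that a $k$-connected graph with $\delta(G)\ge k+m-1$ has a removable copy of every tree of order $m$. X.~Liu and Ning \cite{LN1} extended this to forests, and Q.~Liu and Ning \cite{LN2} settled Mader's conjecture on the deletion of the vertices of a tree. In all these results the tree may be placed in a convenient part of the graph. We are interested in {\it spanning} trees. These cross every cut, so a degree condition is no longer enough and some surplus of connectivity is needed.

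Kriesell (see \cite{J}) conjectured that there is a least integer $f(k)$ such that every $f(k)$-connected graph has a removable spanning tree. Jord\'an \cite{J} proved $f(2)\le 12$, and Cheriyan, Durand de Gevigney and Szigeti \cite{CDS} proved $f(2)\le 8$. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV} verified the conjecture with $f(k)=O(k^2)$. Their proofs pack bases of matroids. This method loses a factor of two even for edge-connectivity, where the theorem of Nash-Williams and Tutte gives $2k+2$.

Pritchard \cite{P} conjectured that edge-connectivity $k+o(k)$ suffices in the edge version. This follows, with $k+O(1)$, from the strong thin tree theorem of OpenAI \cite{OAI}. A separate proof of Pritchard's conjecture was given by Klein, Olver and Yeoh \cite{KOY}. For vertex-connectivity we know of no earlier bound that has leading term $k$ and is independent of the order of the graph, even for claw-free graphs.

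Our main result gives such a bound. A graph is {\it $K_{1,r}$-free} if it has no induced star with $r$ leaves.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let $k\ge1$ and $r\ge 2$, and let $G$ be a $K_{1,r}$-free graph of connectivity at least $k+Cr^2\sqrt k$. Then $G$ has a spanning tree $T$ such that $G-E(T)$ is $k$-connected.
\end{theorem}

The complete graph $K_{k+2}$ shows that connectivity $k+1$ is not enough. Thus the threshold is $(1+o(1))k$ whenever $r=o(k^{1/4})$.

For an important subclass the surplus does not depend on $k$ at all. Call $G$ {\it $r$-covered} if its edges can be covered by cliques in such a way that each vertex belongs to at most $r$ of them. These are the intersection graphs of sets of size at most $r$.

\begin{theorem}\label{thm:covered}
There is a constant $C$ such that, for all $k,r\ge1$, every $r$-covered graph $G$ of connectivity at least $k+Cr^3$ has a spanning tree $T$ for which $G-E(T)$ is $k$-connected.
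\end{theorem}

The case $r=2$ contains the edge version of the problem. Given a $K$-edge-connected graph, replace each vertex $v$ by a clique of size $d(v)+K$ and let the original edges form a matching between the cliques. The new graph is $2$-covered and $K$-connected. The matching edges of a removable spanning tree form a connected spanning subgraph of the original graph, and deleting them leaves that graph $k$-edge-connected.

Theorem \ref{thm:main} can also be applied repeatedly.

\begin{corollary}\label{cor:many}
Let $C$ be as in Theorem \ref{thm:main} and let $\ell\ge 1$. Every $K_{1,r}$-free graph of connectivity at least $(\sqrt k+4C\ell^3r^2)^2$ has $\ell$ edge-disjoint spanning trees whose union is removable.
\end{corollary}

We do not determine the asymptotics of $f(k)$ itself. Our proofs use the strong thin tree theorem, which at present is available as a preprint.

That theorem does not apply directly. A vertex cut of size $k$ gives rise to edge cuts of size $k^2$ or more, and a thin tree may contain more than $k$ edges of such a cut. We therefore build the tree in two stages. First, a depth-first search that avoids essential edges yields a removable forest in which every vertex lies in the same component as most of its neighbours. We then join the components by a tree that is thin with respect to a weighting in which every {\it vertex} carries little weight.

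Section \ref{sec:tools} collects the tools. The two stages are carried out in Sections \ref{sec:forest} and \ref{sec:join}. The results stated above are proved in Section \ref{sec:proofs}, and Section \ref{sec:conc} discusses the general case.

\section{Essential edges and thin trees}\label{sec:tools}

A {\it separation} of a graph is a partition $(A,S,B)$ of its vertex set such that $A$ and $B$ are nonempty and no edge joins $A$ to $B$. Its {\it order} is $|S|$. A graph on more than $k$ vertices is $k$-connected if and only if it has no separation of order less than $k$. The separation {\it splits} a set $U$ if $U$ meets both $A$ and $B$. If $U$ is split and induces an $s$-connected subgraph, then $|U\cap S|\ge s$.

We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $\partial X$ for the set of edges with exactly one end in $X$. If $\mathcal P$ is a family of disjoint vertex sets, then $G/\mathcal P$ is the multigraph obtained by contracting each member and deleting the loops. We identify its edges with the corresponding edges of $G$.

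Let $\iota(G)$ be the largest size of an independent set contained in the neighbourhood of a vertex. Thus $G$ is $K_{1,r}$-free if and only if $\iota(G)\le r-1$. If $F$ is a union of $j\ge1$ forests, then $F$ is $2j$-colourable, and hence
\begin{equation}\label{eq:iota}
\iota(G-E(F))\le 2j\,\iota(G).
\end{equation}

An edge $e$ of a $\kappa$-connected graph $G$ is {\it $\kappa$-essential} if $G-e$ is not $\kappa$-connected. We use two external results, the first of which is due to Mader.

\begin{theorem}\cite{M72}\label{thm:mader}
In a $\kappa$-connected graph, every cycle of $\kappa$-essential edges passes through a vertex of degree $\kappa$.
\end{theorem}

\begin{theorem}\cite{OAI}\label{thm:thin}
There is a constant $C_0\ge1$ such that every $\lambda$-edge-connected loopless multigraph, $\lambda\ge 1$, has a spanning tree $T$ with $|E(T)\cap\partial Y|\le C_0|\partial Y|/\lambda$ for all vertex sets $Y$.
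\end{theorem}

We need the second result in the following form.

\begin{lemma}\label{lem:thin}
Consider a probability distribution on the spanning trees of a connected multigraph $M$, and let $w(e)$ be the probability that the tree contains $e$. Then $M$ has a spanning tree $T$ with $|E(T)\cap\partial Y|\le C_0\,w(\partial Y)$ for all $Y\subseteq V(M)$.
\end{lemma}

\begin{proof}
We have $w(\partial Y)\ge1$ for every nonempty proper subset $Y$. Replacing each edge $e$ by $\lceil\lambda w(e)\rceil$ parallel copies therefore gives a $\lambda$-edge-connected multigraph. By Theorem \ref{thm:thin} some spanning tree $T$ of $M$ satisfies
$$|E(T)\cap\partial Y|\le C_0\bigl(w(\partial Y)+|E(M)|/\lambda\bigr)$$
for all $Y$. The same tree occurs for infinitely many integers $\lambda$, and this tree is as required.
\end{proof}

The next lemma supplies highly connected subgraphs inside neighbourhoods.

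\begin{lemma}\label{lem:dense}
Let $a,s\ge 1$ be integers. Every graph with at least $2as$ vertices and independence number at most $a$ has an $s$-connected induced subgraph.
\end{lemma}

\begin{proof}
We show by induction that a nonempty graph with independence number $\alpha$ and no $s$-connected induced subgraph has at most $(2\alpha-1)s$ vertices. If it has more than $s$ vertices, then it has a separation $(A,S,B)$ of order less than $s$. The independence numbers of the subgraphs induced by $A$ and $B$ add up to at most $\alpha$. Hence $|A|+|B|\le(2\alpha-2)s$, and the bound follows.
\end{proof}

\section{Removable spanning forests}\label{sec:forest}

In this section a minimum degree condition is sufficient. We shall use the standard inequalities
\begin{align}
|N(X)|+|N(Y)|&\ge |N(X\cap Y)|+|N(X\cup Y)|,\label{eq:sub}\\
|N(X)|+|N(Y)|&\ge |N(X-Y-N(Y))|+|N(Y-X-N(X))|,\label{eq:posi}
\end{align}
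which hold for all vertex sets $X,Y$ of a graph. The second follows from the inclusion $N(X-Y-N(Y))\subseteq (N(X)-Y)\cup(X\cap N(Y))$ and its mirror image.

We first show that no vertex is incident with many essential edges. The uncrossing in the proof is of the kind used for isolating cuts, see for example \cite{LNPSY}.

\begin{lemma}\label{lem:essential}
Let $G=(V,E)$ be $\kappa$-connected with $\iota(G)\le a$ and $\delta(G)\ge\kappa+c$, where $c\ge1$. Then every vertex is incident with at most $a(2\kappa/c+1)$ edges that are $\kappa$-essential.
\end{lemma}

\begin{proof}
Fix a vertex $v$ and let $W$ be the set of vertices $w$ for which $vw$ is a $\kappa$-essential edge. For $X\subseteq V-v$ let $N'(X)$ denote the neighbourhood of $X$ in $G-v$. If $X$ is nonempty, then the following hold.
\begin{itemize}
\item[(a)] If $X$ contains no neighbour of $v$, then $|N'(X)|\ge\kappa$.
\item[(b)] If $X$ contains at most two neighbours of $v$, then $|N'(X)|\ge\kappa-1$.
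\end{itemize}
In case (a) the set $N'(X)$ separates $X$ from $v$. If (b) fails, then $X\cup N'(X)$ contains at most $\kappa$ neighbours of $v$. Some neighbour of $v$ then lies outside this set, and it is separated from $X$ by $N'(X)\cup\{v\}$, which has fewer than $\kappa$ vertices.

For each $w\in W$ the graph $G-vw$ has a separation of order at most $\kappa-1$, with $v$ and $w$ on opposite sides. Let $A_w$ be the side containing $w$. Then $w$ is the only neighbour of $v$ in $A_w$, and $|N'(A_w)|\le\kappa-1$. Counting the neighbours of $w$ gives $|A_w|\ge c+1$.

Let $u,w\in W$ be distinct. If $A_u\cap A_w\neq\emptyset$, then (a) applies to the intersection and (b) applies to the union. Thus \eqref{eq:sub}, applied in $G-v$, gives $2\kappa-2\ge2\kappa-1$. So the sets $A_w$ are pairwise disjoint.

Now suppose that $uw\in E$. Then neither $A_u-N'(A_w)$ nor $A_w-N'(A_u)$ contains a neighbour of $v$. If both were nonempty, then (a) and \eqref{eq:posi} would give $2\kappa-2\ge2\kappa$. We may therefore orient each edge of $G[W]$ so that an arc from $u$ to $w$ implies $A_u\subseteq N'(A_w)$.

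The sets $A_u$ are disjoint and have more than $c$ vertices, so all in-degrees are at most $\kappa/c$. Hence $G[W]$ has average degree at most $2\kappa/c$. By Tur\'an's theorem it has an independent set of size at least $|W|/(2\kappa/c+1)$. This number is at most $a$, since $W\subseteq N(v)$.
\end{proof}

It is well known that a depth-first search tree of a $K_{1,r}$-free graph has bounded degree. By Theorem \ref{thm:mader}, this remains true if the search may only use edges that can still be deleted.

\begin{theorem}\label{thm:forest}
Let $G$ be a $\kappa$-connected $K_{1,r}$-free graph with $\delta(G)\ge\kappa+2r+c$, where $c\ge1$. Then $G$ has a spanning forest $F$ of maximum degree at most $2r-1$ such that\\
(a) $G-E(F)$ is $\kappa$-connected, and\\
(b) every vertex has at most $2r(2\kappa/c+1)$ neighbours in $G$ outside its own component of $F$.
\end{theorem}

\begin{proof}
We maintain a forest $F$, initially without edges, and a stack of visited vertices. If the stack is empty, we visit a new vertex and put it on the stack. Otherwise let $v$ be the top vertex. If $v$ has an unvisited neighbour $w$ such that $vw$ is not $\kappa$-essential in $G-E(F)$, then we add $vw$ to $F$, visit $w$, put it on the stack, and call it a {\it child} of $v$. If there is no such neighbour, we remove $v$ from the stack. We stop when all vertices have been visited and the stack is empty.

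Clearly (a) holds throughout. An edge that is $\kappa$-essential at some moment is never added to $F$ and remains $\kappa$-essential. Consequently:
\begin{itemize}
\item[$(*)$] if $xy$ is an edge of $G$ and $x$ leaves the stack before $y$ is visited, then $xy$ is a $\kappa$-essential edge of $G-E(F)$ from then on.
\end{itemize}

Suppose that some vertex gets $2r-1$ children, and consider the first moment at which this happens, say to $v$. At this moment $F$ has maximum degree at most $2r$, so all degrees in $G-E(F)$ exceed $\kappa$. Each child of $v$ left the stack before the next one was visited. By $(*)$ and Theorem \ref{thm:mader}, the children of $v$ induce a forest in $G$. So $r$ of them are independent, a contradiction. Thus $F$ has maximum degree at most $2r-1$.

For the final forest we have $\delta(G-E(F))\ge\kappa+c$, and $\iota(G-E(F))\le 2r$ by \eqref{eq:iota}. By $(*)$, every edge joining two components of $F$ is $\kappa$-essential in $G-E(F)$. Now (b) follows from Lemma \ref{lem:essential}.
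\end{proof}

\section{Joining the components}\label{sec:join}

We begin with a fractional relative of Win's theorem \cite{Win} on spanning trees of bounded degree. The toughness estimate in its proof is the usual one for $K_{1,r}$-free graphs, see \cite{MS} for the claw-free case.

\begin{lemma}\label{lem:load}
Let $G=(V,E)$ be $\kappa$-connected with $\iota(G)\le a$, and let $\mathcal P$ be a partition of $V$ into sets of size at least $s$. Then there is a probability distribution on the spanning trees of $G/\mathcal P$ such that, for every $v\in V$, the expected number of tree edges incident with $v$ in $G$ is at most
\begin{equation}\label{eq:theta}
\theta=\frac{2a}{\kappa}+\frac2s .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q\subseteq V$. If $G-Q$ is disconnected, then each of its components has at least $\kappa$ neighbours in $Q$, while each vertex of $Q$ is adjacent to at most $a$ components. So in any case $G-Q$ has at most $1+a|Q|/\kappa$ components.

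Let $M_Q$ be obtained from $G/\mathcal P$ by deleting the edges that have an end in $Q$. At most $|Q|/s$ members of $\mathcal P$ are contained in $Q$. Every other member meets a component of $G-Q$, and members meeting the same component lie in the same component of $M_Q$. Hence $M_Q$ has at most $1+\theta|Q|/2$ components.

By the minimax theorem it suffices to find, for every probability vector $y$ on $V$, a spanning tree $T$ of $G/\mathcal P$ with $\sum_{uv\in E(T)}(y_u+y_v)\le\theta$. Let $T$ be a minimum spanning tree for the costs $\max\{y_u,y_v\}$. For $t\ge0$ put $Q_t=\{v:y_v>t\}$. By the greedy algorithm, the number of edges of $T$ with cost greater than $t$ is one less than the number of components of $M_{Q_t}$. Therefore
$$\sum_{uv\in E(T)}(y_u+y_v)\le2\sum_{uv\in E(T)}\max\{y_u,y_v\}\le\theta\int_0^\infty|Q_t|\,dt=\theta ,$$
as required.
\end{proof}

In the next lemma, $H$ will consist of the remaining edges inside the components of the forest of Theorem \ref{thm:forest}. No edge of $H$ is deleted, so a small separation can split only a few of its highly connected pieces. This allows us to compare the separation with a few edge cuts of small weight.

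\begin{lemma}\label{lem:join}
Let $G=(V,E)$ be $\kappa$-connected with $\iota(G)\le a$, and let $H$ be a spanning subgraph of $G$. Let $k,s,\sigma$ be positive integers, let $\beta\ge1$ and $\rho\ge0$, and let $\theta$ be as in \eqref{eq:theta}. Let $\mathcal C$ be a family of disjoint subsets of $V$, called {\it cores}, and let $L$ be the set of vertices in no core. Suppose that
\begin{itemize}
\item[(i)] each core has at most $\beta s$ vertices and induces an $s$-connected subgraph of $H$;
\item[(ii)] for each $x\in L$ there is a set $W_x\subseteq N_H(x)-L$ inducing a $\sigma$-connected subgraph of $H$, and each vertex lies in $W_x$ for at most $\rho\sigma$ vertices $x\in L$;
\item[(iii)] $C_0\theta\le1/2$ and $\kappa\ge k+8C_0\beta(\theta+\rho)k$.
\end{itemize}
Then there is a set $R\subseteq E-E(H)$ such that $H+R$ is connected and $G-R$ is $k$-connected.
\end{lemma}

\begin{proof}
We define a random spanning tree of $M=G/\mathcal C$. For each $x\in L$ choose $\varphi(x)\in W_x$ uniformly at random, and add $x$ to the core containing $\varphi(x)$. This gives a partition $\mathcal P$ of $V$ into sets of size at least $s$. Choose a spanning tree of $G/\mathcal P$ according to Lemma \ref{lem:load}. Together with the edges $x\varphi(x)$, $x\in L$, it forms a spanning tree of $M$.

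The edge probabilities of this tree are $w=p+q$, where $p$ comes from the tree of $G/\mathcal P$ and $q$ comes from the edges $x\varphi(x)$. The total $p$-weight at each vertex of $G$ is at most $\theta$. We have $q(xu)=1/|W_x|\le1/\sigma$ for $x\in L$ and $u\in W_x$, and $q$ vanishes on all other edges. So the total $q$-weight is $1$ at each vertex of $L$, and by (ii) it is at most $\rho$ at every other vertex of $G$.

Let $T$ be the spanning tree of $M$ that Lemma \ref{lem:thin} provides for $w$, and put $R=E(T)-E(H)$. The cores are connected in $H$, so $H+R$ is connected.

Since $|V|>\kappa\ge k$, it remains to show that $G-R$ has no separation $(A,S,B)$ with $|S|<k$. Suppose that it has one, and let $D\subseteq R$ be the set of edges of $G$ between $A$ and $B$. The graph $G-S$ is $(\kappa-|S|)$-connected, whence
\begin{equation}\label{eq:lower}
|D|\ge\kappa-|S|>\kappa-k .
\end{equation}
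Note that $(A,S,B)$ is also a separation of $H$. Let $U_1,\dots,U_m$ be the cores that it splits and let $Z$ be their union. Each $U_i$ has at least $s$ vertices in $S$, so (i) gives
\begin{equation}\label{eq:Z}
|Z|\le\beta|S| .
\end{equation}

Let $Y$ be the union of the following sets: the cores that meet $A$ but not $B$, the set $L\cap A$, and the set $\{x\in L\cap S: W_x\cap B=\emptyset\}$. Each core is contained in $Y$ or disjoint from it, so $\partial Y$ is a cut of $M$, possibly empty. Moreover,
\begin{equation}\label{eq:Y}
A-Z\subseteq Y\quad\text{and}\quad B\cap Y=\emptyset .
\end{equation}
Thus every edge of $\partial Y$ has an end in $S\cup Z$ or belongs to $D$. It follows that
\begin{equation}\label{eq:p}
p(\partial Y)\le\theta\,(|S|+|Z|+|D|).
\end{equation}

Next consider an edge $xu\in\partial Y$ with $x\in L$ and $u\in W_x$. The edges of this kind with $u\in S\cup Z$ have total $q$-weight at most $\rho(|S|+|Z|)$. Suppose that $u\notin S\cup Z$. Since $xu\in E(H)$, this edge is not in $D$, and therefore $x\in S$. If $u\in B$, then $W_x$ meets $B$ and neither $x$ nor $u$ lies in $Y$, which is impossible. So $u\in A-Z\subseteq Y$ and $x\notin Y$. Hence $W_x$ meets both $A$ and $B$, and so it has at least $\sigma$ vertices in $S$. By (ii) this happens for at most $\rho|S|$ vertices $x$. We obtain
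\begin{equation}\label{eq:q}
q(\partial Y)\le\rho\,(2|S|+|Z|).
\end{equation}

The edges of $D$ belong to $T$, so none of them lies inside a core. By \eqref{eq:Y} we therefore have $D\subseteq\partial Y\cup\partial U_1\cup\dots\cup\partial U_m$. Also $\sum_i w(\partial U_i)\le(\theta+\rho)|Z|$. The choice of $T$, together with \eqref{eq:Z}, \eqref{eq:p}, \eqref{eq:q} and (iii), now gives
\begin{align*}
|D|&\le C_0\Bigl(w(\partial Y)+\sum_{i=1}^m w(\partial U_i)\Bigr)\\
&\le C_0\theta|D|+2C_0(\theta+\rho)(|S|+|Z|)\le\frac{|D|}2+4C_0\beta(\theta+\rho)k .
\end{align*}
Thus $|D|\le 8C_0\beta(\theta+\rho)k\le\kappa-k$, contradicting \eqref{eq:lower}.
\end{proof}

\section{Removable spanning trees}\label{sec:proofs}

We prove Theorems \ref{thm:main} and \ref{thm:covered} with $C=5000\,C_0^2$, making no attempt to optimize the constant. Both proofs follow the same plan.

Let $K$ be the connectivity of $G$. For suitable $\kappa$ and $c$ we take the forest $F$ of Theorem \ref{thm:forest} and put $G_1=G-E(F)$. Let $H$ be the spanning subgraph formed by those edges of $G_1$ whose ends lie in the same component of $F$. Then $\iota(H)\le\iota(G_1)$, because $H$ is a disjoint union of induced subgraphs of $G_1$.

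We shall check that Lemma \ref{lem:join} applies to $G_1$ and $H$. If $R$ is the resulting edge set, then $F+R$ is connected and $G-E(F)-R$ is $k$-connected. Hence any spanning tree of $F+R$ is removable.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a=2r$, $c=16r$ and $\kappa=K-18r$. Then $\delta(G)\ge K=\kappa+2r+c$, so Theorem \ref{thm:forest} applies. We have
\begin{equation}\label{eq:kappa}
\kappa\ge k+2500\,C_0^2r^2\sqrt k\ge625\,C_0^2a^2 .
\end{equation}
By \eqref{eq:iota} we have $\iota(G_1)\le a$, and Theorem \ref{thm:forest} gives
$$\delta(H)\ge\kappa+16r-(\kappa/4+2r)\ge3\kappa/4 .$$
Put $s=\lceil\sqrt\kappa/a\rceil$, $\sigma=\lfloor\kappa/(4a)\rfloor$ and $\beta=2a$. By \eqref{eq:kappa},
$$2as\le4\sqrt\kappa\le\kappa/4\quad\text{and}\quad\sigma\ge\kappa/(8a).$$

Let $\mathcal C$ be a maximal family of disjoint vertex sets, each of which has at most $2as$ vertices and induces an $s$-connected subgraph of $H$. Then (i) holds. Let $L$ be the set of uncovered vertices.

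Every vertex has fewer than $2as$ neighbours in $L$ in the graph $H$. Otherwise Lemma \ref{lem:dense}, applied to exactly $2as$ of these neighbours, would give a set that can be added to $\mathcal C$. In particular, each $x\in L$ satisfies $|N_H(x)-L|\ge\kappa/2\ge2a\sigma$. By Lemma \ref{lem:dense}, some set $W_x\subseteq N_H(x)-L$ induces a $\sigma$-connected subgraph of $H$.

If $u\in W_x$, then $x$ is one of the fewer than $2as$ neighbours of $u$ in $L$. Hence (ii) holds with
$$\rho=\frac{2as}{\sigma}\le\frac{32a}{\sqrt\kappa}.$$
Finally, $\theta=2a/\kappa+2/s\le4a/\sqrt\kappa$. By \eqref{eq:kappa} we get $C_0\theta\le1/2$ and
$$8C_0\beta(\theta+\rho)k\le\frac{576\,C_0a^2k}{\sqrt\kappa}\le2304\,C_0r^2\sqrt k\le\kappa-k .$$
This verifies (iii) and completes the proof.
\end{proof}

In an $r$-covered graph the cores can be chosen much larger, and so that they cover all the vertices.

\begin{proof}[Proof of Theorem \ref{thm:covered}]
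We have $\iota(G)\le r$, so $G$ is $K_{1,2r}$-free. Apply Theorem \ref{thm:forest} with $2r$ in place of $r$, with $c=64r^3$ and with $\kappa=K-68r^3$. Then $F$ has maximum degree less than $4r$, and by \eqref{eq:iota} we have $\iota(G_1)\le a$ for $a=2r$.

Put $t=\lfloor K/r^2\rfloor$, so that $t\ge K/(2r^2)$ and $t\ge5000r$. The number of neighbours that a vertex has outside its own component of $F$ is at most
$$4r(2\kappa/c+1)=\frac{\kappa}{8r^2}+4r\le\frac t4+4r<\frac t2 .$$
Hence every clique of $G$ with at least $t$ vertices lies in a single component of $F$.

Fix a clique cover showing that $G$ is $r$-covered, and call a member {\it large} if it has at least $K/r$ vertices. Each vertex has at least $K$ neighbours, so it belongs to a large clique. Any $j$ large cliques together contain at least $jK/r^2\ge jt$ vertices. By Hall's theorem we can choose pairwise disjoint $t$-element subsets, one from each large clique.

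Add each remaining vertex to the subset chosen from some large clique containing it. This partitions $V(G)$ into cliques of size at least $t$. By subdividing them we obtain a partition $\mathcal C$ of $V(G)$ into cliques $U$ with $t\le|U|<2t$.

Let $s=\lceil t/2\rceil$ and $U\in\mathcal C$. If $(A,S,B)$ is a separation of $H[U]$, then all pairs between $A$ and $B$ are edges of $F$. Thus $|A|,|B|<4r$ and $|S|>t-8r\ge s$. It follows that $H[U]$ is $s$-connected, and (i) holds with $\beta=4$.

Since $L=\emptyset$, condition (ii) holds with $\sigma=1$ and $\rho=0$. Finally, $\theta=4r/\kappa+2/s\le12r^2/\kappa$. Hence $C_0\theta\le1/2$ and $8C_0\beta\theta k\le384\,C_0r^2\le\kappa-k$, which is (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
Let $b=C(2\ell r)^2$ and $k_0=k$, and define $k_{i+1}=\lceil k_i+b\sqrt{k_i}\,\rceil$. Then $\sqrt{k_{i+1}}\le\sqrt{k_i}+b$, so the given graph is $k_\ell$-connected. By \eqref{eq:iota} it remains $K_{1,2\ell r}$-free after the edges of fewer than $\ell$ trees are deleted. We may therefore apply Theorem \ref{thm:main} successively with $k_{\ell-1},\dots,k_0$ in place of $k$ and with $2\ell r$ in place of $r$.
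\end{proof}

\section{Concluding remarks}\label{sec:conc}

The main obstacle to extending our argument to all graphs is the presence of vertices with nearly independent neighbourhoods. After the first stage, all the edges at such a vertex may be essential. It then has to be attached by the thin tree, and it carries weight at least one. A separator may contain nearly $k$ such vertices, in which case the estimate in Lemma \ref{lem:join} loses a constant multiple of $k$.

We believe that this is a limitation of the method, and that the vertex version of Pritchard's conjecture holds in full.

\begin{conjecture}
We have $f(k)=k+o(k)$.
\end{conjecture}

By Theorem \ref{thm:main}, graphs that need connectivity $(1+\varepsilon)k$ for some fixed $\varepsilon>0$ would have to contain induced stars with $\Omega(k^{1/4})$ leaves. It would also be interesting to decide whether the factor $\sqrt k$ in Theorem \ref{thm:main} can be removed for fixed $r$, as in Theorem \ref{thm:covered}.

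\end{document}
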